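# A SHORT PROOF OF THE ASYMPTOTIC OPTIMALITY OF MIXTURE IMPORTANCE SAMPLING FOR BOUNDARY CROSSING PROBABILITIES

Claude

*Autonomous unpublished manuscript*

Chan and Lai [*Ann. Appl. Probab.* **17** (2007) 440–473] introduced a mixture of exponentially twisted measures that estimates nonlinear boundary crossing probabilities of i.i.d. and Markov random walks with bounded relative error. Their proof draws on sharp large deviation approximations, integration over tubes and renewal theory. We give a short proof from elementary inequalities, including the required lower bound on the probability itself. Two hypotheses are imposed on larger sets than in the printed statements, and examples show that those statements are false without a correction.

**1. Introduction.** When an event $A$ is too rare to be seen often in a simulation, one can sample from another measure $Q$ and average the values of $L\mathbf 1_A$, where $L=dP/dQ$. The number of runs needed for a given relative standard error stays bounded as $P(A)\to0$ precisely when

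$$E_Q(L^2\mathbf 1_A)=E(L\mathbf 1_A)=O(P(A)^2).\tag{1.1}$$

The measure $Q$ is then called *asymptotically optimal*, since the left-hand side is never less than $P(A)^2$. A proof of (1.1) needs an upper bound for the second moment and a lower bound for $P(A)$, but each only up to a constant factor.

Let $S_n=\xi_1+\cdots+\xi_n$ be a random walk in $\mathbf R^d$ for which $\psi(\theta)=\log Ee^{\theta'\xi_1}$ is finite near $0$. Let $\Theta^o$ be the interior of the domain of $\psi$, and let $\Lambda$ be the closure of the range of $\nabla\psi$. As in [4], $\nabla\psi$ is taken to be a diffeomorphism from $\Theta^o$ onto the interior $\Lambda^o$, with inverse $\mu\mapsto\theta_\mu$. Put $\mu_0=\nabla\psi(0)$ and $\phi(x)=\sup_\theta\{\theta'x-\psi(\theta)\}$. Then $\phi(\mu)=\theta_\mu'\mu-\psi(\theta_\mu)$ and $\nabla\phi(\mu)=\theta_\mu$ on $\Lambda^o$. For a real function $g$, the quantity to be simulated is

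$$p_c=P\{T\le n_1\},\qquad T=\inf\{n\ge n_0:ng(S_n/n)\ge c\}.\tag{1.2}$$

Siegmund [14] found the optimal exponential twist for a linear boundary in one dimension. Glasserman and Wang [8] showed that a single twist can fail badly when the event can occur in several ways. Finite mixtures, proposed by Sadowsky and Bucklew [13], give (1.1) on the logarithmic scale in such problems, and Collamore [6] obtained logarithmic efficiency for ruin probabilities of Markov random walks. The main result of Chan and Lai [4] is that a continuous mixture achieves (1.1) itself for the probability (1.2). It is their Theorem 1 for i.i.d. increments and their Theorem 5 for Markov random walks. Later work such as [5, 7, 15] concerns the logarithmic efficiency of other schemes, and we know of no other proof of this result.

The proof in [4] takes the order of $p_c$ from [2, 3], where it is derived by saddlepoint approximation and geometric integration. In Section 2 we obtain the lower bound directly, by exhibiting enough disjoint ways to cross the boundary. The second moment is bounded in terms of the normalizing constant of the mixture by one application of the Cauchy–Schwarz inequality. Both arguments carry over unchanged to Markov random walks, and neither distinguishes lattice from nonlattice increments.

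Section 3 supplies the one further inequality needed in the Markov case. A telescoping sum takes the place of Blackwell's theorem, and the modified likelihood ratio martingale of [4] is not needed. Apart from the construction of Ney and Nummelin [11, 12], which defines the estimator, we quote only textbook inequalities and Lorden's [9] bound on the mean overshoot.

The two theorems are false as literally printed, as Section 4 shows. The nondegeneracy condition has to cover the whole main component of the mixture. In the Markov case a moment condition is also needed for part of the tail component. We prove the theorems with these corrections. The separate results of [4] on fixed sample sizes are not considered.

Several ideas are borrowed. The half-ball argument in Lemma 1 and the use of Jensen's inequality at the next regeneration time come from [4]. Controlling a likelihood ratio by the volume of an excursion set is familiar from Adler, Blanchet and Liu [1]. Linearizing the boundary is the starting point of nonlinear renewal theory [16], and the telescoping sum is a drift argument of the kind found in [10].

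**2. Asymptotic optimality of the mixture for i.i.d. increments.** Throughout, $c$ is large, and $C$ and $\kappa$ are positive constants that do not depend on $c$ and may change from line to line.

2.1. *The mixture and the theorem.* The conditions in [4] involve the maximal ratio $r$ of $g$ to $\phi$. Replacing $(g,c,\delta,a,\varepsilon_0)$ there by $(g/r,c/r,\delta r,ar,\varepsilon_0/r)$ changes neither $T$ nor the mixture, so we take $r=1$. Fix $0<\delta<a<\infty$, $0<\varepsilon_0<a^{-1}$ and $\varepsilon_1>0$, and put

$$\rho=\phi-g,\qquad I=(a^{-1}-\varepsilon_0,\ \delta^{-1}+\varepsilon_0),\qquad \Lambda^*=\{\phi\le\delta^{-1}+\varepsilon_1,\ g\in I\}.$$

(A1) $n_0\sim\delta c$, $n_1\sim ac$, and $\rho\ge0$ wherever $g\in I$.

(A2) $M_0=\{a^{-1}<g<\delta^{-1},\ \rho=0\}$ is a nonempty $q$-dimensional manifold.

(A3) $\liminf_{\mu\to\partial\Lambda}\phi(\mu)>\delta^{-1}+\varepsilon_1$, and $\phi>\delta^{-1}+\varepsilon_1$ wherever $g>\delta^{-1}+\varepsilon_0$.

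(A4) $g$ is twice continuously differentiable on $\Lambda^o$.

(A5) Every zero of $\rho$ in the closure of $\Lambda^*$ is a local minimum at which $\nabla^2\rho$ has rank at least $d-q$.

In [4] the lower limit in (A3) is required to exceed $\delta^{-1}$. We have taken the auxiliary constant $\varepsilon_1$ smaller than the margin, as the uniform Taylor expansions in [4] tacitly do. Thus $\{\phi\le\delta^{-1}+\varepsilon_1\}$ is a compact convex subset of $\Lambda^o$. Condition (A5) is the nondegeneracy of $\rho$ in the normal directions, which [4] imposes only on $M_0$; see Example 1. The orientability and boundary measure assumptions of [4] will not be needed.

The mixing density of [4] is

$$w_c(\mu)=\beta_c\bigl\{g(\mu)^{-d/2}e^{-c\phi(\mu)/g(\mu)}\mathbf 1_{\{\mu\in\Lambda^*\}}+\delta^{d/2}e^{-n_0\phi(\mu)}\mathbf 1_{\{\phi(\mu)>\delta^{-1}+\varepsilon_1/2\}}\bigr\},\tag{2.1}$$

where $\beta_c$ makes the integral over $\Lambda^o$ equal to 1. Let $Y_n(\theta)=\theta'S_n-n\psi(\theta)$, and let $P_\theta$ be the measure with likelihood ratio process $Z_n(\theta)=e^{Y_n(\theta)}$ relative to $P$. The sampling measure is $Q_c^*=\int P_{\theta_\mu}w_c(\mu)\,d\mu$, run until time $T\wedge n_1$. On $A=\{T\le n_1\}$ we therefore have

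$$1/L=\int Z_T(\theta_\mu)w_c(\mu)\,d\mu.\tag{2.2}$$

THEOREM 1. *Under* (A1)–(A5), $E_{Q_c^*}(L^2\mathbf 1_A)=O(p_c^2)$. *Moreover, $p_c$ is of exact order $c^{q/2}e^{-c}$.*

PROOF. The next three subsections show that

$$E(L\mathbf 1_A)\le Cc^d\beta_c^{-2},\qquad p_c\ge\kappa c^{q/2}e^{-c},\qquad \beta_c^{-1}\le Cc^{(q-d)/2}e^{-c}.\tag{2.3}$$

Hence $p_c^2\le E(L\mathbf 1_A)\le Cc^qe^{-2c}\le Cp_c^2$. □

2.2. *The second moment.* Let $b=\delta^{-1}+3\varepsilon_1/4$, and split $A$ into

$$A_1=A\cap\{\phi(S_T/T)\le b\},\qquad A_2=A\setminus A_1.$$

To these events we attach the open sets and exponents

$$\begin{aligned}\Lambda_1&=\{\phi<\delta^{-1}+\varepsilon_1,\ g\in I\},& J_1&=c\phi/g,\\ \Lambda_2&=\{\delta^{-1}+\varepsilon_1/2<\phi<\delta^{-1}+\varepsilon_1\},& J_2&=n_0\phi.\end{aligned}$$

By (2.1), $w_c\ge\kappa\beta_ce^{-J_i}$ on $\Lambda_i$.

LEMMA 1. *Assume* (A1)–(A4) *and let $i\in\{1,2\}$. Suppose that, uniformly for $\theta$ in compact subsets of $\{\theta_\mu:\mu\in\Lambda_i\}$,*

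$$E\bigl[Z_T(\theta)^{-1}\mathbf 1_{A\cap\{Y_T(\theta)\ge u\}}\bigr]\le Ce^{-2u}\qquad\text{for all }u\in\mathbf R.\tag{2.4}$$

*Then $E(L\mathbf 1_{A_i})\le Cc^d\beta_c^{-2}$.*

For i.i.d. increments (2.4) holds with $C=1$, because $Z_T^{-1}\le e^{-2u}Z_T$ on the event in question and $EZ_{T\wedge n_1}=1$. The lemma thus gives the first bound in (2.3). Its proof uses nothing about $Z_n$ except positivity, (2.2) and (2.4).

PROOF. By (A1), $g$ omits the interval $(\delta^{-1},\delta^{-1}+\varepsilon_0)$ on the convex set $\{\phi\le\delta^{-1}\}$. This set contains $M_0$ and $\mu_0$, so $g(\mu_0)\le\delta^{-1}$ by continuity. Since $\phi(\mu_0)=0$, (A1) then gives $g(\mu_0)\le a^{-1}-\varepsilon_0$.

Define compact sets $K_i\subset\Lambda_i$ by

$$K_1=\{\phi\le b,\ a^{-1}-\varepsilon_0/2\le g\le\delta^{-1}+\varepsilon_0/2\},\qquad K_2=\{\phi=b\}.$$

We claim that on $A_i$,

$$Y_T(\theta_{\hat\mu})\ge J_i(\hat\mu)\qquad\text{for some }\hat\mu\in K_i.\tag{2.5}$$

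Consider the segment from $\mu_0$ to $x=S_T/T$. On $A_1$ it lies in $\{\phi\le b\}$, and $g(\mu_0)<c/T\le g(x)$, so we can choose $\hat\mu$ on it with $g(\hat\mu)=c/T$. On $A_2$ choose $\hat\mu$ on it with $\phi(\hat\mu)=b$. In both cases $\hat\mu\in K_i$ and $T\phi(\hat\mu)\ge J_i(\hat\mu)$. The convex function $\phi$ is nondecreasing along rays from its minimizer $\mu_0$, so $\theta_{\hat\mu}'(x-\hat\mu)\ge0$. As $Y_T(\theta_{\hat\mu})=T\{\phi(\hat\mu)+\theta_{\hat\mu}'(x-\hat\mu)\}$, (2.5) follows.

Now use $\theta$ as the coordinate, and regard $J_i$ as a function of $\theta$. Let $N$ be a compact neighborhood of $\{\theta_\mu:\mu\in K_i\}$ inside $\{\theta_\mu:\mu\in\Lambda_i\}$. The Jacobian is bounded below on $N$, so

$$1/L\ge\kappa\beta_c\int_NZ_Te^{-J_i}\,d\theta,\qquad \int_Ne^{-J_i}\,d\theta\le C\beta_c^{-1}.\tag{2.6}$$

The function $f=Y_T-J_i$ has second derivatives bounded by $Cc$ on $N$. This holds however large $S_T$ is, because $S_T$ enters only the linear term. Writing $\hat\theta=\theta_{\hat\mu}$, we obtain from (2.5) a constant $C_0$ such that

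$$f(\hat\theta+v)+f(\hat\theta-v)\ge-2C_0\qquad\text{for }\|v\|\le c^{-1/2}.$$

The set $G=\{\theta\in N:f(\theta)\ge-C_0\}$ therefore fills at least half of a ball of radius $c^{-1/2}$. By the Cauchy–Schwarz inequality,

$$\kappa c^{-d}\le\operatorname{Vol}(G)^2\le\int_GZ_Te^{-J_i}\,d\theta\int_GZ_T^{-1}e^{J_i}\,d\theta.$$

Together with (2.6), this shows that on $A_i$,

$$L\le Cc^d\beta_c^{-1}\int_Ne^{J_i(\theta)}Z_T(\theta)^{-1}\mathbf 1_{\{Y_T(\theta)\ge J_i(\theta)-C_0\}}\,d\theta.$$

Take expectations, apply (2.4) with $u=J_i(\theta)-C_0$, and use (2.6) again:

$$E(L\mathbf 1_{A_i})\le Cc^d\beta_c^{-1}\int_Ne^{-J_i}\,d\theta\le Cc^d\beta_c^{-2}.\qquad\square$$

2.3. *A lower bound for the boundary crossing probability.* So that the argument can be reused in Section 3, we observe the walk along integer-valued times $0=\tau(0)<\tau(1)<\cdots$ with the following property. For i.i.d. increments, take $\tau(k)=k$.

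(R) The vectors $\Delta_k=(S_{\tau(k)}-S_{\tau(k-1)},\ \tau(k)-\tau(k-1))$ are independent, and identically distributed for $k\ge2$. For every $\theta\in\Theta^o$ their moment generating functions are finite near $(\theta,-\psi(\theta))$, and equal 1 at that point if $k\ge2$.

We use Lorden's inequality ([9], Theorem 1): if a random walk starts at 0 and has i.i.d. steps $y$ with $Ey>0$, then its mean excess on first exceeding any level $t\ge0$ is at most $E(y^+)^2/Ey$.

LEMMA 2. *Under* (A1)–(A4) *and* (R), $p_c\ge\kappa c^{q/2}e^{-c}$.

PROOF. Let $K\subset M_0$ be the image of a closed $q$-dimensional cube under a local parametrization, or a single point if $q=0$. All constants below are uniform in $\mu\in K$. Fix such a $\mu$, write $\theta=\theta_\mu$, and put

$$V_k=S_{\tau(k)}-\tau(k)\mu,\qquad W_k=Y_{\tau(k)}(\theta)=\theta'V_k+\tau(k)\phi(\mu).\tag{2.7}$$

Let $\widetilde P$ have density $e^{W_k}/Ee^{W_1}$ relative to $P$ on the $\sigma$-field generated by $\Delta_1,\dots,\Delta_k$. Under $\widetilde P$ the $\Delta_k$ remain independent, identically distributed for $k\ge2$, and have bounded second moments. Differentiating the identity in (R) with respect to $\theta$ shows that the increments of $V_k$ after the first have $\widetilde P$-mean 0. Those of $W_k$ therefore have mean at least $\phi(\mu)=g(\mu)>a^{-1}$. By Kolmogorov's inequality there is a constant $R$ such that

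$$\widetilde P\Bigl\{\max_{k\le n_1}\|V_k\|\le R\sqrt c\Bigr\}\ge3/4.\tag{2.8}$$

Since $\rho$ has a local minimum 0 at $\mu$, the functions $g$ and $\phi$ have the same tangent plane there. Thus $g(x)\ge\theta'x-\psi(\theta)-C\|x-\mu\|^2$ for $x$ near $\mu$. Consequently there is a constant $C_1$ such that

$$\tau(k)g(S_{\tau(k)}/\tau(k))\ge W_k-C_1\qquad\text{if }\tau(k)\ge n_0\text{ and }\|V_k\|\le R\sqrt c.\tag{2.9}$$

Let $\sigma=\inf\{k\ge1:W_k>c+C_1\}$. Lorden's inequality, applied conditionally on $W_1$, gives $\widetilde E(W_\sigma-c-C_1)\le\widetilde EW_1^++C\le C$. Hence $\widetilde P\{W_\sigma\le c+C_2\}\ge3/4$ for some constant $C_2$. Define

$$B_\mu=\Bigl\{\sigma<\infty,\ W_\sigma\le c+C_2,\ \max_{k\le\sigma}\|V_k\|\le R\sqrt c\Bigr\}.$$

On the event in (2.8) we have $W_{n_1}\ge n_1\phi(\mu)-C\sqrt c>c+C_1$, so $\sigma\le n_1$. It follows that $\widetilde P(B_\mu)\ge1/2$, and therefore

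$$P(B_\mu)=Ee^{W_1}\,\widetilde E(e^{-W_\sigma}\mathbf 1_{B_\mu})\ge\kappa e^{-c}.$$

On $B_\mu$, (2.7) gives $\tau(\sigma)=c/\phi(\mu)+O(\sqrt c)$, which lies in $[n_0,n_1]$. By (2.9), $B_\mu\subset A$.

Finally, let $m$ be the first of the times $\tau(k)$ that is at least $n_0$. It does not depend on $\mu$. On $B_\mu$ we have $m\le\tau(\sigma)$, so $\|S_m/m-\mu\|\le R\sqrt c/n_0$. Points of $K$ more than $2R\sqrt c/n_0=O(c^{-1/2})$ apart thus give disjoint events. The set $K$ contains at least $\kappa c^{q/2}$ points so separated, and summing over them proves the lemma. □

2.4. *The normalizing constant.* This is the only place where (A5) is used.

LEMMA 3. *Under* (A1)–(A5), $\beta_c^{-1}\le Cc^{(q-d)/2}e^{-c}$.

PROOF. Since $\psi$ is finite near 0, $\phi(\mu)\ge\kappa\|\mu\|-C$, and $e^{-\phi}$ is integrable. The second term in braces in (2.1) thus has integral at most $C\exp\{-(n_0-1)(\delta^{-1}+\varepsilon_1/2)\}$, which is exponentially smaller than $e^{-c}$. The first term is at most $Ce^{-c}e^{-\kappa c\rho}$ on $\Lambda^*$. By compactness, it suffices to show that each $z$ in the closure of $\Lambda^*$ has a neighborhood over which $e^{-\kappa c\rho}$ has integral $O(c^{(q-d)/2})$.

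This is clear if $\rho(z)>0$. If $\rho(z)=0$, (A5) provides orthonormal coordinates $(s,t)\in\mathbf R^q\times\mathbf R^{d-q}$ such that, on a small closed box about $z$, $\rho$ is nonnegative and its Hessian in $t$ is uniformly positive definite. If $t(s)$ minimizes $\rho(s,\cdot)$ on the box, then $\rho(s,t)\ge\kappa\|t-t(s)\|^2$. Integrating first in $t$ gives the required bound. □

**3. Regeneration and extension of Theorem 1 to Markov random walks.** Let $(X_n,S_n)$ be a Markov additive process with $S_0=0$ and an aperiodic, irreducible driving chain. As in [4], assume that its kernel satisfies

$$P(x,dy\times ds)\ge h(x,ds)\nu(dy),\tag{3.1}$$

where $\nu$ is a probability measure and $h(x,\cdot)\ne0$ on a set of positive irreducibility measure. We recall the construction of Ney and Nummelin [11, 12].

Splitting off the right-hand side of (3.1) produces regeneration times $\tau=\tau(1)<\tau(2)<\cdots$. After $\tau(k)$ the chain, the increments and the further regenerations start afresh with law $P_\nu$, independently of $\Delta_1,\dots,\Delta_k$. Let $\mathcal G_n$ record the path and the regenerations up to time $n$. Given $\mathcal G_n$, the future has law $P_{X_n}$. Assume also that

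$$\Omega=\{(\theta,\zeta):E_\nu e^{\theta'S_\tau-\tau\zeta}<\infty\}\quad\text{is an open set containing }0.\tag{3.2}$$

For $\theta$ in the projection $\Theta^o$ of $\Omega$, the equation $E_\nu e^{\theta'S_\tau-\tau\psi(\theta)}=1$ defines a convex analytic function $\psi$. We define $\theta_\mu$, $\phi$, $Y_n$ and $w_c$ from this $\psi$, with the same conventions as before.

As in [4], the initial state $x_0$ belongs to the full set of states $x$ for which $E_xe^{\theta'S_\tau-\tau\zeta}$ is finite on $\Omega$, and $E$ means $E_{x_0}$. In particular (R) holds. The twisted measure $P_\theta$ now has likelihood ratio

$$Z_n(\theta)=e^{Y_n(\theta)}\frac{r(X_n;\theta)}{r(x_0;\theta)},\qquad r(x;\theta)=E_xe^{Y_\tau(\theta)},$$

and $L$ is again given by (2.2). Lemmas 1–3 apply as they stand. It remains to verify (2.4), which is no longer immediate because $r(X_T;\theta)$ can be arbitrarily small.

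3.1. *A bound for the reciprocal likelihood ratio.* We dispense with the stopping time by summing over all $n$. For $\omega=x_0$ or $\nu$, put

$$m_\omega(\theta)=E_\omega\sum_{j=0}^{\tau-1}e^{2Y_j(\theta)-Y_\tau(\theta)},\qquad\gamma(\theta)=E_\nu e^{Y_\tau(\theta)/2}.$$

LEMMA 4. *If $0\ne\theta\in\Theta^o$, then $\gamma(\theta)<1$ and, for every $u\in\mathbf R$,*

$$\sum_{n\ge0}E\bigl[Z_n(\theta)^{-1}\mathbf 1_{\{Y_n(\theta)\ge u\}}\bigr]\le e^{-2u}\,r(x_0;\theta)\Bigl\{m_{x_0}(\theta)+\frac{r(x_0;\theta)m_\nu(\theta)}{1-\gamma(\theta)}\Bigr\}.$$

PROOF. We suppress $\theta$ and write $r_0=r(x_0;\theta)$ and $W_k=Y_{\tau(k)}$. Differentiating $E_\nu e^{Y_\tau}=1$ gives $E_\nu(Y_\tau e^{Y_\tau})=\phi(\nabla\psi(\theta))E_\nu(\tau e^{Y_\tau})>0$. So $Y_\tau$ is not almost surely 0, and $\gamma<1$ by Jensen's inequality.

The function $F(w)=\min(e^w,e^{w/2})$ satisfies

$$E_\nu F(w+Y_\tau)\le\min(e^w,\gamma e^{w/2})\le F(w)-(1-\gamma)\mathbf 1_{\{w\ge0\}}.$$

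Put $w=W_k-t$, take expectations and sum over $k$. The sum telescopes, and

$$H(t):=\sum_{k\ge1}P\{W_k\ge t\}\le\frac{EF(W_1-t)}{1-\gamma}\le\frac{r_0e^{-t}}{1-\gamma}\qquad\text{for all }t\in\mathbf R.\tag{3.3}$$

Let $U_n$ be the first regeneration time strictly after $n$. The definition of $r$ gives $r_0Z_n=E(e^{Y_{U_n}}\mid\mathcal G_n)$. By Jensen's inequality, $Z_n^{-1}\le r_0E(e^{-Y_{U_n}}\mid\mathcal G_n)$. The sum in the lemma is therefore at most

$$r_0e^{-u}\sum_{n\ge0}E\bigl[e^{Y_n-Y_{U_n}}\mathbf 1_{\{Y_n\ge u\}}\bigr].$$

In this last sum, the terms with $n<\tau$ contribute at most $e^{-u}m_{x_0}$. Group the others into the blocks $\tau(k)\le n<\tau(k+1)$, $k\ge1$. Each block starts afresh, independently of $W_k$, so by (3.3) these terms contribute

$$E_\nu\sum_{j<\tau}e^{Y_j-Y_\tau}H(u-Y_j)\le\frac{r_0e^{-u}m_\nu}{1-\gamma}.\qquad\square$$

3.2. *Asymptotic optimality in the Markov setting.* The moment hypothesis of Theorem 5 in [4] requires, for $\theta=\theta_\mu$, that

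$$(-2\theta,-2\psi(\theta))\in\Omega\quad\text{and}\quad E_\omega\sum_{j<\tau}e^{4Y_j(\theta)}<\infty\quad\text{for }\omega=x_0,\nu.\tag{3.4}$$

It also requires $(4\theta,4\psi(\theta))\in\Omega$, which we do not need. The following theorem is deduced from Lemmas 1–4 in the Appendix.

THEOREM 2. *Assume* (A1)–(A5), (3.1) *and* (3.2), *and suppose that* (3.4) *holds for all $\mu\in\Lambda^*$.*

(i) *We have $E_{Q_c^*}(L^2\mathbf 1_{A_1})=O(p_c^2)$.*

(ii) *If* (3.4) *also holds for $\mu\in\Lambda_2$, then $E_{Q_c^*}(L^2\mathbf 1_A)=O(p_c^2)$, and $p_c$ is of exact order $c^{q/2}e^{-c}$.*

REMARK. The additional hypothesis in (ii) is absent from [4], and Example 2 shows that it cannot simply be omitted. The proof uses it only near $K_2$. Moreover, $K_2$ can be replaced by any compact subset of $\{\phi=b\}$ that contains, for each $x$ with $\phi(x)>b$ and $g(x)\ge a^{-1}-\varepsilon_0/2$, a point $\mu$ with $\theta_\mu'(x-\mu)\ge0$.

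In particular, nothing is added in the two model cases of [4]. If $g=\phi$, then (A3) forces $\varepsilon_1\le\varepsilon_0$, so $\Lambda_2\subset\Lambda^*$. If $g$ is affine, start the segment used for $A_2$ at a point of $M_0$ instead of $\mu_0$. This allows $K_2=\{\phi=b,\ g\ge a^{-1}-\varepsilon_0/2\}$, which lies in $\Lambda_1$ by (A3). In both cases (A5) holds automatically.

**4. Examples.** The first example satisfies the printed hypotheses of Theorem 1 of [4], and the second those of its Theorem 5. In neither is $Q_c^*$ asymptotically optimal.

EXAMPLE 1. Let the $\xi_i$ be standard normal, so that $\phi(\mu)=\mu^2/2$. Take

$$g(\mu)=\mu^2/2-(\mu-1)^4(\mu-2)^2,\qquad(\delta,a,\varepsilon_0,\varepsilon_1)=(1/3,\,1,\,3/4,\,1/2).$$

Then $M_0=\{2\}$ and $\rho''(2)>0$, but $\Lambda^*$ also contains the degenerate zero $\mu=1$. The interval $|\mu-1|\le0.1$ contributes at least $\kappa c^{-1/4}e^{-c}$ to $\beta_c^{-1}$. By the proof of Lemma 3, its complement contributes $O(c^{-1/2}e^{-c})$. The mixture therefore concentrates on this interval.

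Since $g\le\phi$, the event $A$ requires $|S_n/n|\ge\sqrt2-o(1)$ for some $n\ge n_0$. The law of large numbers now gives $Q_c^*(A)\to0$. By the Cauchy–Schwarz inequality,

$$E_{Q_c^*}(L^2\mathbf 1_A)/p_c^2\ge1/Q_c^*(A)\to\infty.$$

The step of [4] that fails here is its estimate (2.7).

EXAMPLE 2. Let $X_0=0$, let $X_1,X_2,\dots$ be i.i.d. standard exponential variables, and let $\xi_n=X_{n-1}$. Then (3.1) and (3.2) hold with $\tau=1$, $\psi(\theta)=-\log(1-\theta)$ and $\phi(\mu)=\mu-1-\log\mu$. Moreover,

$$Z_n(\theta)=e^{\theta\Gamma_n-n\psi(\theta)},\qquad\Gamma_n=X_1+\cdots+X_n=S_n+X_n.$$

All the moment hypotheses of [4] hold for $2/3<\mu<4/3$.

Take $(\delta,a,\varepsilon_0,\varepsilon_1)=(1/5,\,100,\,10^{-3},\,1/2)$ and $g=\chi_1\phi+6\chi_2$, where the $\chi_i$ are smooth with values in $[0,1]$. The function $\chi_1$ is supported in $(1.1,1.3)$, equals 1 only at $1.2$, and has $\chi_1''(1.2)<0$. The function $\chi_2$ equals 1 on $[0,e^{-8}]$ and 0 on $[e^{-7},\infty)$. Since $\phi>6$ on $[0,e^{-7}]$, we have $g\le\phi$ and $\Lambda^*\subset(1.1,1.3)$. Conditions (A1)–(A5) hold with $M_0=\{1.2\}$. Chernoff's bound, summed over $n_0\le n\le n_1$, gives $p_c=O(ce^{-c})$.

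Let $n=n_0$ and $B=\{n\le\Gamma_n\le n+1,\ S_n\le e^{-8}n\}$. The ratio $S_n/\Gamma_n$ is independent of $\Gamma_n$ and has distribution function $t^{n-1}$ on $[0,1]$, so $P(B)=e^{-8n+o(n)}$. On $B$ we have $T=n$ and $1/L\le e^{n\phi(\Gamma_n/n)}\le e$. Hence

$$E(L\mathbf 1_A)\ge e^{-1}P(B)=e^{-8c/5+o(c)},$$

which is exponentially larger than $p_c^2$. The step of [4] that fails here is its estimate (A.8).

## APPENDIX

PROOF OF THEOREM 2. We first show that $m_\omega$ is bounded near any point $\theta_0$ that has a neighborhood on which (3.4) holds. Since $\Omega$ is open, we can choose $\eta>0$ and then a small closed cube centered at $\theta_0$ with the following properties:

- its vertices $\theta_1,\dots,\theta_{2^d}$ satisfy (3.4);
- $\psi$ varies by at most $\eta$ on the cube;
- $(-2\theta,-2\psi(\theta)-5\eta)\in\Omega$ throughout the cube.

Each $\theta$ in the cube is a convex combination of the vertices, so $Y_j(\theta)\le\max_lY_j(\theta_l)+\eta j$. The inequality $xy\le x^2+y^2$ then gives, for $j<\tau$,

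$$e^{2Y_j(\theta)-Y_\tau(\theta)}\le\sum_le^{4Y_j(\theta_l)}+e^{4\eta\tau-2Y_\tau(\theta)}.$$

Summing over $j$ and using $\tau\le e^{\eta\tau}/\eta$, we obtain

$$m_\omega(\theta)\le\sum_lE_\omega\sum_{j<\tau}e^{4Y_j(\theta_l)}+\eta^{-1}E_\omega e^{5\eta\tau-2Y_\tau(\theta)}.$$

The first term is finite by (3.4). The second is bounded on the cube, because a Laplace transform is continuous on any open set where it is finite.

The functions $r(x_0;\cdot)$ and $\gamma$ are continuous for the same reason, and $\mu_0\notin\Lambda_1\cup\Lambda_2$. Lemma 4 therefore gives (2.4), uniformly on compact sets, for $i=1$. Under the hypothesis of (ii) it does so for $i=2$ as well. For each such $i$, Lemmas 1, 3 and 2 give in turn

$$E(L\mathbf 1_{A_i})\le Cc^d\beta_c^{-2}\le Cc^qe^{-2c}\le Cp_c^2.$$

This proves (i). Adding the two bounds and using $p_c^2\le E(L\mathbf 1_A)$ proves (ii). □
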